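# Eigenvalues of free-boundary Ising Hamiltonian with long-range interactions: Galois groups and the limit of exact solvability

Claude

*Autonomous unpublished manuscript*

**Abstract**

For the Ising connection matrix with free boundaries, exact eigenvalues are known up to the second coordination sphere on the square and up to the third on the cube. We treat every longer range. For any side $n\ge3$ we find the complete factorization of the characteristic polynomial over the field of the interaction constants. There is one irreducible factor for each symmetry sector, and its Galois group is the alternating or the symmetric group on its roots. Consequently, the whole spectrum is expressible by radicals exactly when $n\le4$ for the square and $n\le3$ for the cube. For $n\ge8$ and $n\ge10$, respectively, not a single eigenvalue is so expressible. We obtain groups of the same kind for long chains, and show that in dimensions $d\ge4$ solvability ends with the third sphere.

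## I. Introduction

The spectrum of the connection matrix is one of the basic characteristics of an Ising system. On a periodic hypercubic lattice it is known for any range of interaction. Litinskii and Kryzhanovsky found it in [1] and extended it to all dimensions in [2]. For free boundaries, paper [1] gives exact eigenvalues with two coordination spheres on the square and three on the cube. It also asserts that one cannot go further, because the one-dimensional matrices of first and second neighbors do not commute. That argument excludes a fixed basis of Kronecker products, but it does not exclude formulas. The $4\times4$ square, for example, is solvable by radicals for any range.

In one dimension the connection matrix is a banded Toeplitz matrix. Its low-rank structure [3], its secular equations [4] and its eigenvalue asymptotics [5, 6] are well studied. Analytic continuation of eigenvalues in a coupling constant goes back to Bender and Wu [7], and irreducibility of spectral curves of tridiagonal pencils is examined in [8, 9]. Unsolvability by radicals has been observed for particular small Heisenberg chains [10]. We know of no earlier determination of the factors or the Galois groups for the matrices considered here.

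In the present paper, we determine both for the square and the cube, the groups up to index two. This holds for every size and every range beyond that of [1]. In particular, the thresholds asserted in [1] are proved for all formulas in radicals, with an exact list of the exceptional sizes.

The spins occupy the box $\{1,\dots,n\}^d$, where $n\ge3$. We account for the first $k$ coordination spheres and regard their constants $w_1,\dots,w_k$ as independent variables. An eigenvalue is *expressible by radicals* if it can be built from the $w_j$ and arbitrary complex numbers by arithmetic operations and root extractions. This includes every polynomial in the $w_j$ and the one-dimensional eigenvalues. It happens exactly when the Galois group of the minimal polynomial over $\mathbb C(w_1,\dots,w_k)$ is solvable.

This Galois group consists of the permutations of the roots along closed paths in $\mathbb C^k$ that avoid the discriminant [11]. We often follow a closed path along which the roots fall into clusters that never meet. A small shift moves such a path off the discriminant, and the resulting element permutes the clusters in the same way. Adding spheres can only add paths, so it suffices to treat the smallest $k$.

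In Section II, we study the chain. In Section III, we construct three kinds of permutations for the square and the cube, and in Section IV we show that they generate at least the alternating groups $\mathfrak A_N$. Section V covers higher dimensions and numerical values of the constants.

## II. 1D-Ising model

**1. Secular equation.** Let $\mathbf X=\mathbf J(1)$ and $\mathbf Y=\mathbf J(2)$ be the free-boundary matrices of first and second neighbors. The eigenvalues and eigenvectors of $\mathbf X$ are

$$\lambda_a=2\cos\varphi_a,\qquad f_a^{(j)}=\sqrt{\tfrac2{n+1}}\,\sin j\varphi_a,\qquad \varphi_a=\frac{\pi a}{n+1},\qquad a=1,\dots,n. \tag{1}$$

We call $a$ a *label* and write $a\equiv b$ for labels of equal parity. The vectors $\mathbf f_a$ with odd labels span the space $V_+$ of reflection-symmetric vectors, of dimension $p=\lceil n/2\rceil$. The others span the antisymmetric space $V_-$, of dimension $q=\lfloor n/2\rfloor$.

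We have $\mathbf Y=\mathbf X^2-2\mathbf I+\mathbf P$ with $\mathbf P=\mathrm{diag}(1,0,\dots,0,1)$. The elements of $\mathbf P$ between labels of different parity vanish, and

$$\mathbf f_a^T\mathbf P\mathbf f_b=u_au_b\quad(a\equiv b),\qquad u_a>0,\quad u_a^2=\frac{4-\lambda_a^2}{n+1}. \tag{2}$$

Up to a shift and a factor, the matrix with two spheres is $\mathbf h(\tau)=\tau\mathbf X+\mathbf X^2+\mathbf P$, where $\tau=w_1/w_2$. Fix one of the spaces $V_\pm$ and let $r$ be its dimension. In this Section, sums and products run over its labels.

Let $y_1,y_2$ be the roots of $y^2+\tau y=\nu$, and put $D(y)=\prod(y-\lambda_a)$. On the chosen space $\mathbf P$ has rank one. Therefore the characteristic polynomial of $\mathbf h(\tau)$ is

$$\chi(\nu,\tau)=(-1)^rD(y_1)D(y_2)\,\frac{R(y_1)-R(y_2)}{y_1-y_2},\qquad R(y)=y-\sum_a\frac{u_a^2}{y-\lambda_a}. \tag{3}$$

Equations of this type are known [3, 4].

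For $y=2\cos\theta$, the sum in $R$ is the sum or the difference of the $(1,1)$ and $(1,n)$ elements of $(y-\mathbf X)^{-1}$. It thus equals $(\sin n\theta\pm\sin\theta)/\sin(n+1)\theta$, and

$$R=\cos\theta+g\sin\theta,\qquad g=-\tan\tfrac{(n+1)\theta}2\ \text{ on }V_+,\qquad g=\cot\tfrac{(n+1)\theta}2\ \text{ on }V_-. \tag{4}$$

In both cases $dg/d\theta=-\frac{n+1}2(1+g^2)$. This gives the Riccati equation

$$(y^2-4)R'(y)=yR-2-(n+1)(R^2-yR+1). \tag{5}$$

Comparing the residues of the two sides at $\lambda_a$, we find $\sum_{b\ne a}u_b^2/(\lambda_a-\lambda_b)=(n-2)\lambda_a/(2n+2)$. Second-order perturbation theory then gives the eigenvalues of $\mathbf h(\tau)$ at large $\tau$:

$$\nu_a(\tau)=\tau\lambda_a+\frac{n\lambda_a^2+4}{n+1}+\frac{(n-2)\lambda_a(4-\lambda_a^2)}{2(n+1)^2\,\tau}+O(\tau^{-2}). \tag{6}$$

**2. The spectral curve is smooth.** All poles of $R$, including the one at infinity, are simple. At a critical point of $R$, Eq. (5) reads $(n+2)yR=(n+1)R^2+n+3$. Hence $R\ne0$ there, and the critical value determines the critical point. Differentiating (5) at this point gives $(y^2-4)R''=(n+2)R\neq0$, so the critical point is simple.

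Take a point of the curve $\chi=0$.

- If $y_1\ne y_2$, these two numbers are local coordinates. The curve is $R(y_1)=R(y_2)$, with $1/R$ in place of $R$ near the poles. A singular point would require two distinct critical points with the same value, which is impossible.
- On the parabola $y_1=y_2=y$, the polynomial $\chi$ equals $\pm D^2R'$. Its zeros are simple, so the gradient of $\chi$ does not vanish.
- At infinity the curve has $r$ distinct points, since the $\lambda_a$ are distinct.

We have a smooth projective plane curve of degree $r$. Consequently, $\chi$ is irreducible and the ring $\mathbb C[\tau,\nu]/(\chi)$ is integrally closed.

**3. Double transitivity.** Let $r\ge2$, and let $\Gamma_\pm$ be the Galois group of $\chi$ over $\mathbb C(\tau)$. By (6), it acts on the labels. Take a constant $r\times r$ matrix $\mathbf B$ that commutes with this action. We write $\nu^j$ and $\lambda^j$ for the vectors with components $\nu_a^j$ and $\lambda_a^j$.

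The $a$-th component of $\mathbf B\nu^j$ is fixed by the stabilizer of $a$ and is integral over $\mathbb C[\tau]$. By Subsection 2 it is a polynomial in $\tau$ and $\nu_a$. By transitivity this polynomial is the same for all $a$:

$$\mathbf B\nu^j=\sum_{i=0}^{r-1}b_{ji}(\tau)\,\nu^i,\qquad 0\le j\le r-1 .$$

Put $\varepsilon=1/\tau$ and $\xi=\varepsilon\nu$. As $\varepsilon\to0$ we have $\xi\to\lambda$, and the Vandermonde matrix of the $\lambda_a$ is invertible. Hence $\tau^{i-j}b_{ji}(\tau)$ stays bounded. It follows that

$$\mathbf B\xi^j=b_j\xi^j+\sum_{i<j}\beta_{ji}(\varepsilon)\,\xi^i, \tag{7}$$

where the $b_j$ are constants and the $\beta_{ji}$ are polynomials. At $\varepsilon=0$ this says that $\mathbf B$ is triangular in the basis $\lambda^0,\dots,\lambda^{r-1}$, with diagonal elements $b_j$.

Now differentiate (7) at $\varepsilon=0$. By (6), $d\xi/d\varepsilon=(n\lambda^2+4)/(n+1)$. For $1\le j\le r-2$, the coefficients of $\lambda^{j+1}$ give $b_{j+1}=b_j$. Thus the kernel of the algebra homomorphism $\mathbf B\mapsto(b_0,b_1)$ consists of nilpotent matrices. The commutant of a finite group is semisimple, so this kernel is zero and the commutant has dimension at most two. Its dimension is the number of orbits on ordered pairs of labels. Therefore $\Gamma_\pm$ is doubly transitive.

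**4. Long chains.** We use Bochert's theorem [12, 13]: for large $r$, in a doubly transitive group of degree $r$ that does not contain $\mathfrak A_r$, every nonidentity element moves at least $r/8$ points. We will find a nonidentity element that moves $o(n)$ points.

First, there are zeros $\tau_n$ of the discriminant of $\chi$ that tend to $4$ as $n\to\infty$. The argument is that of Yang and Lee [14]. For real $\tau$, the lowest eigenvalue lies between the two smallest of the numbers $\lambda_a^2+\tau\lambda_a$. Near $\tau=4$ it therefore tends to $-\tau^2/4$ for $\tau\le4$ and to $4-2\tau$ for $\tau\ge4$. Suppose that a fixed disc about $4$ contained no zeros for infinitely many $n$. The lowest eigenvalues would then extend to uniformly bounded analytic functions in this disc. By Montel's theorem their limit would be analytic, which it is not.

Since the curve is smooth, a circuit about $\tau_n$ permutes each multiple root cyclically. The number $s\ge2$ of moved points is the total multiplicity of the multiple roots of $\chi(\cdot,\tau_n)$.

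Second, all these multiple roots tend to $-4$. Otherwise, along a subsequence, the corresponding $y_1,y_2$ have distinct limits $y_1^*,y_2^*$ with sum $-4$. One of them, say $y_2^*$, lies outside $[-2,2]$. By (4), outside this segment $R(y)$ tends locally uniformly to the root $\zeta$ of $\zeta+1/\zeta=y$ with $|\zeta|>1$. So $R'(y_2)$ is bounded, and the common value $R=R(y_1)=R(y_2)$ satisfies

$$R^2-y_1R+1\to\zeta(y_2^*)\,(y_2^*-y_1^*)\ne0 .$$

By (5), $R'(y_1)\to\infty$. However, $y_1+y_2$ is constant at fixed $\tau$, so a multiple root requires $R'(y_1)+R'(y_2)=0$. This is a contradiction.

Third, let $\Pi$ be the orthogonal projector onto the $s$-dimensional invariant subspace that belongs to these roots. Then $\operatorname{tr}\Pi(\mathbf h(\tau_n)+4)=s\cdot o(1)$, and the same holds with $4$ in place of $\tau_n$. Since $\mathbf h(4)+4\ge(\mathbf X+2)^2$, the mean of the $s$ smallest numbers $(\lambda_a+2)^2$ tends to zero. By (1), $s=o(n)$. We have proved the following.

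**Theorem 1.** *For the chain with $k\ge2$ spheres, the characteristic polynomials on $V_+$ and $V_-$ are irreducible. Their Galois groups are doubly transitive whenever the degree is at least two. For all sufficiently large $n$ they contain $\mathfrak A_p$ and $\mathfrak A_q$, and no eigenvalue is expressible by radicals.*

**Note.** The following Sections use only Eq. (6) and double transitivity, which hold for every $n\ge3$.

## III. 2D- and 3D-Ising systems: permutations of eigenvalues

**1. Sectors and patterns.** Let $d=2$ or $3$. Every connection matrix commutes with the reflections and permutations of the axes. It is therefore a direct sum of copies of its restrictions to the following *sectors*, where $r=\dim V_\pm$. We ignore sectors of dimension zero.

| $d$ | Sector | Dimension $N$ | Copies |
|---|---|---|---|
| 2 | $\mathrm{Sym}^2V_\pm$ | $\binom{r+1}2$ | 1 |
| 2 | $\Lambda^2V_\pm$ | $\binom r2$ | 1 |
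| 2 | $V_+\otimes V_-$ | $pq$ | 2 |
| 3 | $\mathrm{Sym}^3V_\pm$ | $\binom{r+2}3$ | 1 |
| 3 | $\Lambda^3V_\pm$ | $\binom r3$ | 1 |
| 3 | $\mathrm{Mix}\,V_\pm$ | $(r^3-r)/3$ | 2 |
| 3 | $\mathrm{Sym}^2V_\pm\otimes V_\mp$ | $\binom{r+1}2(n-r)$ | 3 |
| 3 | $\Lambda^2V_\pm\otimes V_\mp$ | $\binom r2(n-r)$ | 3 |

Here $\mathrm{Mix}\,V$ consists of the tensors in $V^{\otimes3}$ that are symmetric in the first two places and orthogonal to $\mathrm{Sym}^3V$.

A subscript $i$ means that a matrix acts along the $i$-th axis. Let $\mathbf e_j$ be the $j$-th elementary symmetric polynomial in $\mathbf X_1,\dots,\mathbf X_d$, and let $\mathbf Z=\sum_i\mathbf Y_i$. With $d+1$ spheres the connection matrix is

$$\mathbf A=w_1\mathbf e_1+\dots+w_d\mathbf e_d+\varepsilon\mathbf Z,\qquad \varepsilon=w_{d+1}.$$

We write $t=(w_1,\dots,w_d)$.

The *pattern* of a Kronecker product of $d$ vectors $\mathbf f_a$ is the multiset $m$ of their labels. Each sector is an orthogonal sum of pattern spaces. They are all lines, except for the patterns with three distinct labels in $\mathrm{Mix}\,V_\pm$, which give planes. On such a plane the exchanges of labels $\sigma_{ab},\sigma_{bc},\sigma_{ac}$ act as three reflections whose mirrors meet at $60^\circ$.

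Let $e_j(m)$ be the elementary symmetric polynomials in the $\lambda_a$, $a\in m$. At $\varepsilon=0$ the pattern $m$ has the eigenvalue found in [1],

$$F_m(t)=\sum_{j=1}^d w_je_j(m).$$

Different patterns give different linear forms. A multiset $C$ of $d-1$ labels will be called a *core*, and $C+a$ is the pattern obtained by adding the label $a$. Then

$$F_{C+a}-F_{C+b}=(\lambda_a-\lambda_b)L_C,\qquad L_C(t)=\sum_{j=1}^d w_je_{j-1}(C). \tag{8}$$

With $\mathbf E_{ab}=\sum_i(\mathbf f_a\mathbf f_b^T)_i$, Eq. (2) gives

$$\mathbf Z=\sum_a(\lambda_a^2-2)\mathbf E_{aa}+\sum_{a\equiv b}u_au_b\mathbf E_{ab}. \tag{9}$$

So the diagonal block of $\mathbf Z$ on a pattern $m$ is a real scalar $Z_m$. The other blocks connect only patterns that share a core.

Let $W$ be the set of complex $(t,\varepsilon)$ such that

$$2|\varepsilon|\,\|\mathbf Z\|<\min_{m\ne m'}|F_m(t)-F_{m'}(t)| .$$

It is open and connected, since it retracts onto the complement of finitely many complex hyperplanes. In $W$ the eigenvalues lie in disjoint discs about the $F_m(t)$, by the Bauer–Fike theorem. Thus each eigenvalue branch has a pattern, and paths inside $W$ preserve it.

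We choose the base point in $W$ and join every closed path below to it inside $W$. Let $G$ be the Galois group of a given sector. The *fiber* $\Phi(C)$ is the set of its branches whose patterns contain $C$.

**2. Permuting the labels.** Let $\Gamma$ be the Galois group of $\mathbf h(\tau)$ on the whole space. It acts on all labels, and its restrictions to the two parities are $\Gamma_\pm$.

At $t=(1,0,\dots,0)$ the variables separate. The eigenvalues are

$$M_m(\varepsilon)=\varepsilon\sum_{a\in m}\big(\nu_a(1/\varepsilon)-2\big).$$

By (6), the function $M_m$ determines the first three power sums of the $\lambda_a$, $a\in m$. Since $d\le3$, different patterns give different functions.

We must check that this labeling agrees with the one in $W$. Take $t=(1,i\rho\eta_2,\dots,i\rho\eta_d)$ with fixed generic real $\eta_j$, with $0<\rho\le1$, and with small $\varepsilon>0$. The orthonormal eigenbasis of $\mathbf X+\varepsilon\mathbf Y$ differs from $\{\mathbf f_a\}$ by $O(\varepsilon)$. In its Kronecker products, $\mathbf A$ is a diagonal matrix with elements

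$$M_m(\varepsilon)+i\rho\sum_{j\ge2}\eta_je_j(m)$$

plus a matrix of norm $O(\rho\varepsilon)$.

The elements for two different patterns are at least a constant times $\rho$ apart. This follows from the imaginary parts if some $e_j$ with $j\ge2$ differs, and from the real parts otherwise. So for small fixed $\varepsilon$ the clusters stay separate for all $\rho\in(0,1]$. At $\rho=1$ we are in $W$, and as $\rho\to0$ the cluster of the pattern $m$ tends to $M_m(\varepsilon)$.

Given $\gamma\in\Gamma$, choose a loop in the $\varepsilon$-plane that realizes it and avoids the finitely many points where two of the $M_m$ coincide. Descend to a small $\rho$, follow this loop, and return to $\rho=1$. We obtain:

**(A)** *For each $\gamma\in\Gamma$ there is an element of $G$ that takes the branches of every pattern $m$ to those of $\gamma m$.*

**3. Two branches with the same pattern.** Consider a pattern $m=\{a,b,c\}$ with distinct labels in $\mathrm{Mix}\,V_\pm$. By (8), (9) and degenerate perturbation theory [15], its two branches split at order $\varepsilon^2$ according to the matrix

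$$\sum_{x\in m}\ \sum_{x'\equiv x,\ x'\ne x}\frac{u_x^2u_{x'}^2\,\mathbf E_{xx'}\mathbf E_{x'x}}{(\lambda_x-\lambda_{x'})\,L_{m-x}} . \tag{10}$$

On this pattern, $\mathbf E_{xx'}\mathbf E_{x'x}$ equals $1$ if $x'\notin m$ and $1+\sigma_{xx'}$ if $x'\in m$.

Set $w_3=1$, $z_x=w_2+\lambda_x$ and $\omega=w_1-w_2^2$. Then $L_{ab}=z_az_b+\omega$, and the coefficient of $\sigma_{ab}$ in (10) is $u_a^2u_b^2z_c/(L_{ac}L_{bc})$. Up to an additive scalar, the matrix (10) becomes

$$\frac{u_a^2u_b^2u_c^2}{L_{ab}L_{bc}L_{ac}}\,(\vartheta_c\sigma_{ab}+\vartheta_a\sigma_{bc}+\vartheta_b\sigma_{ac}),\qquad \vartheta_x=\frac{z_az_bz_c+\omega z_x}{u_x^2}.$$

The matrix in parentheses has eigenvalues $\pm\sqrt\Delta$, where

$$2\Delta=(\vartheta_a-\vartheta_b)^2+(\vartheta_b-\vartheta_c)^2+(\vartheta_c-\vartheta_a)^2 .$$

A nonzero affine function of $\lambda$ cannot agree with a multiple of $4-\lambda^2$ at three points. By (2), this has two consequences when $w_2$ is real and $z_az_bz_c\ne0$:

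- $\Delta>0$ for all real $w_1$;
- the three numbers $z_x/u_x^2$ are not all equal, so $\Delta$ has degree exactly two in $w_1$.

In particular the two branches are distinct, so the polynomial of every sector has distinct roots.

Now fix a generic real $w_2$. The equations $F_m=F_{m'}$ then have only real solutions $w_1$, while $\Delta$ has a simple nonreal zero. For small $\varepsilon$, a circuit of $w_1$ about this zero lies in $W$ and changes the sign of $\sqrt\Delta$. We obtain:

**(B)** *The two branches of a pattern with three distinct labels in $\mathrm{Mix}\,V_\pm$ are exchanged by an element of $G$ that preserves all patterns.*

**4. Moving a single fiber.** Fix a core $C$ and a generic real point $t_0$ of the hyperplane $L_C=0$. For $d=3$ we take $w_3=1$ and all $z_x\ne0$. A *level* is a class of patterns with the same value of $F_m(t_0)$.

Put $Q_m(x)=\prod_{a\in m}(x+\lambda_a)$. Two different patterns lie in one level exactly when $F_m-F_{m'}$ is proportional to $L_C$, that is, when

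$$Q_m-Q_{m'}=\big(e_1(m)-e_1(m')\big)\,Q_C .$$

This identity shows three things:

- different patterns in a level have different values of $e_1$;
- the patterns containing $C$ form one whole level;
- no two patterns in any other level share a core.

Now put $t=t_0+\varepsilon\tau(1,0,\dots,0)$. Let $\tau$ run along the boundary of the region $|\tau|\le\tau_0$, $\operatorname{Im}\tau\ge\delta$. We first choose $\tau_0$ large, then $\delta>0$ small, and finally $\varepsilon>0$ small. The circular part of this path lies in $W$. Uniformly along the path, the first-order splitting of a level is given by the block of $\tau\mathbf e_1+\mathbf Z$ on that level.

For a level outside $\Phi(C)$ this block is diagonal by (9), with elements $\tau e_1(m)+Z_m$. They are single-valued, and different patterns give different imaginary parts. If a pattern has two branches, they split at second order by the matrix (10) at $t_0$. This matrix does not depend on $\tau$, and its eigenvalues are distinct because $\Delta>0$. Hence the path fixes every branch outside $\Phi(C)$.

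On $\Phi(C)$ the off-diagonal blocks are $u_au_b\mathbf E_{ab}$. We claim that in a suitable orthonormal basis they form a nonnegative irreducible matrix.

For symmetric and exterior products, use the normalized products with the variable label written last. Then $\mathbf E_{ab}$ takes the vector of $C+b$ to a positive multiple of the vector of $C+a$. The same is true in $\mathrm{Mix}\,V_\pm$ for $C=\{b,b\}$, if we use the normalized projections of $\mathbf f_b\otimes\mathbf f_b\otimes\mathbf f_a$.

There remains $C=\{b,c\}$ with $b\ne c$ in $\mathrm{Mix}\,V_\pm$. If $r=2$, the block is $2\times2$ with a nonzero off-diagonal element, and its sign can be chosen.

If $r\ge3$, identify the planes of the patterns $\{a,b,c\}$, $a\ne b,c$, by the isometries $\mathbf E_{a'a}$. The maps $\mathbf E_{ba}$ and $\mathbf E_{ca}$ take this plane to the lines of $\{b,b,c\}$ and $\{b,c,c\}$. They are scalar products with two vectors $\mathbf v_b$ and $\mathbf v_c$. Since $\mathbf E_{ab}\mathbf E_{ba}=1+\sigma_{ab}$, the vector $\mathbf v_b$ is nonzero and lies on the mirror of $\sigma_{ab}$. Likewise $\mathbf v_c$ is nonzero and lies on the mirror of $\sigma_{ac}$.

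Orient the two lines so that the angle between these vectors is $60^\circ$. Then choose a basis of the plane in which both have positive coordinates. On $\{b,c,c\}$ we have $\mathbf E_{bc}=\mathbf E_{ba}\mathbf E_{ac}$, so the remaining element is $\mathbf v_b\cdot\mathbf v_c>0$. This proves the claim.

By the Perron–Frobenius theorem, the largest eigenvalue of the block is simple for all real $\tau$. It remains simple along the straight part of our path. At one end it belongs to the pattern $C+a$ with the largest available $\lambda_a$, and at the other end to the one with the smallest. So our element of $G$ moves only branches of $\Phi(C)$ and connects its two extreme patterns.

Finally, let $C+a$ and $C+a'$ be any two patterns of the sector. Then $a\equiv a'$. By double transitivity, some $\gamma\in\Gamma$ takes $a$ and $a'$ to the two extreme labels of their parity. We apply the construction to the core $\gamma C$ and conjugate by the element from (A). We obtain:

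**(C)** *For any two patterns $C+a$ and $C+a'$ of a sector, there is an element of $G$ that fixes all branches outside $\Phi(C)$ and takes a branch of $C+a$ to a branch of $C+a'$.*

## IV. 2D- and 3D-Ising systems: Galois groups

**1. Three-cycles.** We use two classical facts about permutations [12]. If the supports of $g$ and $h$ have exactly one common point $\alpha$, then $ghg^{-1}h^{-1}$ is a three-cycle on $\alpha,g\alpha,h\alpha$. A transitive group generated by three-cycles is the alternating group.

Call two branches *equivalent* if they lie in one orbit of the subgroup generated by the three-cycles of $G$. This relation is invariant under $G$. It suffices to show that there is only one class.

Consider first any sector other than $\mathrm{Mix}\,V_\pm$. Each pattern has one branch, and two different fibers have at most one branch in common. Suppose that two fibers, each with at least two branches, meet at $\alpha$. By (C) and the commutator rule, $\alpha$ is equivalent to every branch of both.

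Any two patterns are connected by changes of one label at a time. So all branches are equivalent, unless the whole sector is a single fiber. By the table, this exception occurs only with $N\le3$. In that case $G$ is transitive by (C), and therefore it contains $\mathfrak A_N$.

Now consider $\mathrm{Mix}\,V_\pm$. For $r=2$ we have $N=2$, and (C) gives transitivity. Let $r\ge3$, and take distinct labels $a,b,c$. The fibers of the cores $\{b,b\}$ and $\{b,c\}$ meet in the single branch $\{b,b,c\}$. By (C), this branch is equivalent to $\{b,b,a\}$ and to one branch of $\{a,b,c\}$. The element from (B) fixes $\{b,b,c\}$ and exchanges the two branches of $\{a,b,c\}$, so both are in its class.

Thus all branches whose labels lie in a given triple are equivalent. Two triples with two common labels share branches, so again there is only one class.

In every sector, $G$ is transitive and contains $\mathfrak A_N$. The polynomials of different sectors are different: at $\varepsilon=0$ their roots $F_m$ give different lists of patterns with multiplicities.

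**2. Independence of the sectors.** Let $n\ge10$, so that all $N\ge10$. In the Galois group of the whole matrix, let $G_0$ be the normal subgroup that acts by even permutations in every sector. It contains the commutator subgroup and so maps onto each simple group $\mathfrak A_N$. By the Goursat–Ribet lemma [16], $G_0$ is the product of these groups if its actions on any two sectors have different kernels.

Two sectors with the same number of factors $V_+$ have different dimensions when $q\ge5$, as the table shows. Their kernels are then different.

If the numbers of factors $V_+$ differ, there is a core that occurs in one sector and not in the other. We obtain it from a pattern by deleting a label of suitable parity. The path of Subsection III.4 for this core acts nontrivially on the first sector and trivially on the second. Its commutator with a suitable element of $G_0$ lies in $G_0$ and has the same property. The kernels again differ, and we have the main result.

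**Theorem 2.** *Let $d=2$ or $3$, $n\ge3$ and $k\ge d+1$. The characteristic polynomials of the sectors are distinct and irreducible over $\mathbb C(w_1,\dots,w_k)$. The Galois group of a sector of dimension $N$ is the alternating or the symmetric group of degree $N$. For $n\ge10$, the Galois group of the whole matrix contains the direct product of all these alternating groups.*

An eigenvalue is therefore expressible by radicals exactly when its sector has $N\le4$. Reading the dimensions from the table, we get:

| Lattice | All eigenvalues are expressible | No eigenvalue is expressible |
|---|---|---|
| Square, $k\ge3$ | if and only if $n\le4$ | if and only if $n\ge8$ |
| Cube, $k\ge4$ | if and only if $n\le3$ | if and only if $n\ge10$ |

## V. Higher dimensions and numerical interaction constants

**1. Hypercube with $d\ge4$.** With four spheres the connection matrix is

$$\mathbf A=w_1\mathbf e_1+w_2\mathbf e_2+w_3\mathbf e_3+w_4(\mathbf e_4+\mathbf Z).$$

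At $w_4=0$ its eigenvalues are $\sum_{j\le3}w_je_j(m)$.

At the point $w^0=\big(\binom{d-1}2\lambda_1^2,\,-(d-2)\lambda_1,\,1,\,0\big)$, the matrix equals the third elementary symmetric polynomial in the $\mathbf X_i-\lambda_1$, plus a scalar. All these matrices are negative semidefinite. So that polynomial vanishes exactly on the patterns in which at most two labels differ from $1$.

We restrict $\mathbf A$ to the invariant subspace $\mathrm{Sym}^{d-2}V_+\otimes\mathrm{Sym}^2V_-$. There this eigenspace is $\mathbf f_1^{\otimes(d-2)}\otimes\mathrm{Sym}^2V_-$. Put $w=w^0+\varepsilon(\delta_1,\delta_2,0,\delta_4)$. Up to a scalar linear in $\delta$, the first-order block is the planar matrix on $\mathrm{Sym}^2V_-$ with the constants

$$w_1'=\delta_1+(d-2)\lambda_1\delta_2+\tbinom{d-2}3\lambda_1^3\delta_4,\qquad w_2'=\delta_2+\tbinom{d-2}2\lambda_1^2\delta_4,\qquad w_3'=\delta_4 .$$

This change of variables is invertible. For small $\varepsilon$, every closed path of the planar problem therefore produces the same permutation of $q(q+1)/2$ eigenvalues of $\mathbf A$. By Theorem 2, these permutations include the alternating group, which is not solvable when $q\ge3$.

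**Theorem 3.** *Let $d\ge4$ and $n\ge6$. The whole spectrum is expressible by radicals if and only if $k\le3$. For $k\ge4$, at least $q(q+1)/2$ eigenvalues are not expressible.*

**2. Numerical constants.** The sector polynomials have rational coefficients and are homogeneous. Suppose that $w_1\neq0$ and that the ratios $w_j/w_1$ are algebraically independent, which is true for almost all real constants. Then our results hold for $\mathbf A/w_1$, for all the stated $n$ at once, over the field generated by these ratios and all algebraic numbers.

For an explicit example, let $l_j$ be the radii of the spheres and take $w_j=e^{-\kappa l_j}$ for $j\le d+1$, with any real algebraic $\kappa\ne0$. The differences $l_j-l_1$ are $\sqrt2-1,\ 1$ on the square and $\sqrt2-1,\ \sqrt3-1,\ 1$ on the cube. They are linearly independent over $\mathbb Q$, so the ratios are algebraically independent by the Lindemann–Weierstrass theorem. Also $w_1=w_{d+1}/w_1$ is itself one of the ratios. Hence, for $n\ge10$, no eigenvalue of these matrices can be obtained by radicals from the constants and algebraic numbers.

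For each fixed $n$, Hilbert's irreducibility theorem [17] extends the conclusions of Theorem 2 to the Galois groups over $\mathbb Q$, for a set of integer vectors $w$ of density one.

## VI. Discussion and conclusions

We have shown that the exact free-boundary formulas of [1] end where that paper placed their limit, and that the obstruction is much stronger than noncommutativity. With one more sphere, all eigenvalues of a symmetry sector become branches of a single algebraic function, and analytic continuation produces every even permutation of them. For generic constants, the only degeneracies left are those in the last column of the sector table.

Some questions remain open. We have not decided between the alternating and the symmetric group in general. The threshold on $n$ in Theorem 1 is not explicit, and for $d\ge4$ we have treated only part of the spectrum.

The theorems also cannot hold for all numerical constants. On the square or the cube, the spectrum consists of cosine expressions if $w_{d+1}$ and all later constants vanish. The same is true if only $w_{d+1}$ is nonzero, because $\mathbf Y$ splits into two nearest-neighbor chains. We have not classified such exceptional values. Finally, our results concern formulas in radicals; they do not exclude implicit equations such as (3), or asymptotic expansions.
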